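\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\bA{{\mathbb A}}
\def\bC{{\mathbb C}}
\def\bF{{\mathbb F}}
\def\bP{{\mathbb P}}
\def\bZ{{\mathbb Z}}
\def\rH{{\mathrm H}}
\def\fB{{\mathfrak B}}
\def\fg{{\mathfrak g}}
\def\Sect{\mathrm{Sect}}
\def\Bun{\mathrm{Bun}}
\def\Conf{\mathrm{Conf}}
\def\Hilb{\mathrm{Hilb}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

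\title[Homological stability and solvable groups]{Homological stability for sections\\ of fibrations with a solvable open orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove integral homological stability, in a linear range, for spaces of sections with prescribed jets of any fibration over a complex curve whose generic fiber is an equivariant compactification of a connected solvable group, provided that one jet is not contained in the boundary. For flag varieties and quadrics any nonempty set of jets is allowed. We also show that stability fails for toric surfaces with special jets, and for a Fano fibration with general jets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $B$ be a smooth projective connected curve over $\bC$, with function field $F$, and let
$$
\pi:\cX\to B
$$
be a surjective morphism from a smooth projective variety, with geometrically integral generic fiber $X$ of dimension $n\ge 1$. Fix
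\begin{itemize}
\item the class $\alpha\in\rH_2(\cX,\bZ)$ of a section,
\item the class $\beta\in\rH_2(\cX,\bZ)$ of a very free rational curve in a smooth fiber,
\item a finite set $\Sigma$ of admissible jets in distinct fibers, i.e., of truncations of formal sections of $\pi$.
\end{itemize}
Write $\Sect(\cX/B,\alpha,\Sigma)$ for the space of sections of class $\alpha$ with these jets. Weak approximation \cite{HT06} is about the nonemptiness of such spaces. Tanimoto and Tschinkel \cite{TT} proposed to study their topology through the following property.

\medskip
\noindent
{\bf Condition (HS)}: There is a linear function $\ell$ of positive slope such that
$$
\rH_i(\Sect(\cX/B,\alpha+m\beta,\Sigma),\bZ)\simeq \rH_i(\Sect(\cX/B,\alpha+(m+1)\beta,\Sigma),\bZ)
$$
whenever $i\le \ell(m)$.
\medskip

They proved it, for nonempty $\Sigma$, for projective bundles, conic bundles, and nonsplit quadric surface bundles with $\mathsf A_1$-singular fibers, by reducing the last two cases to the first. They asked about toric varieties and del Pezzo surfaces.

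Our main result allows arbitrary singular fibers and does not require $X$ to be Fano. We say that a jet {\em lies on} a divisor if it factors through it as a morphism of schemes.

\begin{theo}
\label{thm:main}
Assume that a connected solvable linear algebraic group $G$ over $F$ acts on $X$, simply transitively on a dense open subset $X^\circ$. Let $D_1,\ldots,D_r\subset\cX$ be the closures of the irreducible components of $X\setminus X^\circ$. Then {\bf (HS)} holds for all $\alpha$ and $\beta$, and for every $\Sigma$ containing a jet which lies on none of the $D_j$.
\end{theo}

The hypothesis on $X$ holds for the following smooth projective varieties, split or not:
\begin{itemize}
\item homogeneous spaces of semisimple groups, with $G$ the unipotent radical of a parabolic subgroup;
\item geometrically toric varieties, e.g., del Pezzo surfaces of degree $\ge 6$, with $G$ a maximal torus of $\mathrm{Aut}^\circ(X)$;
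\item equivariant compactifications of vector groups and of unipotent groups;
\item bi-equivariant compactifications of connected linear groups, with $X^\circ$ the big Bruhat cell (every reductive group over $F$ is quasi-split).
\end{itemize}
In the first two cases the condition on $\Sigma$ can be relaxed.

\begin{theo}
\label{thm:special}
Condition {\bf (HS)} holds for all $\alpha$ and $\beta$ if
\begin{itemize}
\item $X$ is homogeneous under a semisimple group, e.g., a quadric of any dimension, and $\Sigma$ is nonempty; or
\item $X$ is toric, and $\Sigma$ contains a jet which lies on none of the $D_j$ with $\beta\cdot D_j=0$.
\end{itemize}
\end{theo}

The first case contains the main theorem of \cite{TT}. One might hope that {\bf (HS)} holds for all Fano fibrations, at least for general jets. This is false.

\begin{theo}
\label{thm:counter}
Let $\cX=X_0\times\bP^1\to\bP^1$. Condition {\bf (HS)} fails, for suitable $\alpha$ and $\beta$, if
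\begin{itemize}
\item $X_0$ is the blowup of $\bP^2$ in a point, and $\Sigma$ is one point of the exceptional curve; or
\item $X_0$ is the Fano variety $\Hilb^2(\bP^3)$, and $\Sigma$ is any nonempty set of jets supported in the locus of reduced subschemes.
\end{itemize}
\end{theo}

The first example is a toric del Pezzo surface, so the conditions on $\Sigma$ above cannot be omitted. The second is a spherical variety, so ``simply transitively'' cannot be weakened to ``transitively''.

For trivial families and one base point, stability goes back to Segal \cite{Seg79}. It is known for rational curves on flag varieties \cite{BHMM94} and on toric varieties \cite{Gue95}, and for curves of any genus on flag varieties \cite{Hur96}. The closest precursor of Theorem~\ref{thm:main} is the work of Boyer, Hurtubise, and Milgram \cite{BHM01} on based rational curves on varieties with an open solvable orbit. Recent results treat rational curves on del Pezzo surfaces of degree $5$ and $4$ \cite{DT24,DLTT25}, and the limit in infinite degree for rationally connected varieties \cite{Ber26}. For nontrivial families there are related results in the Grothendieck ring \cite{Bil23,Fai23}.

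Following Gravesen \cite{Gra89} and \cite{BHMM94,BHM01}, we record a section by its principal parts. These form a labelled configuration space, whose homology stabilizes (Section~\ref{sect:conf}). For based rational curves, this space is close to the space of maps itself. In our setting, the sections are cut out in it by nonlinear equations, which come from the genus, the jets, and the singular fibers. The main step, in Section~\ref{sect:comp}, shows that these equations change the homology in low degrees only by passing to an abelian cover. For this we compactify each label separately and bound the vanishing cycles at infinity. We do not optimize the slope of $\ell$ and, unlike \cite{TT}, we do not compare with topological sections.

\section{Generalities}
\label{sect:gene}

\subsection*{Notation}
Throughout, $m$ is sufficiently large, $O(1)$ is bounded independently of $m$, and $\varepsilon>0$ is a constant independent of $m$, which may decrease from line to line. Dimensions are complex. For $x\in B$, let $\cO_x\subset F_x$ be the completed local ring and its field of fractions.

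A vector bundle $\cE$ on $B$ is {\em $u$-free} if $\rH^1(B,\cE(-Z))=0$ for all effective divisors $Z$ of degree $\le u$. This is an open condition. If $\cE$ is $u$-free, then every bundle of the same rank containing $\cE(-Z)$ is $(u-\deg Z)$-free.

\subsection*{Topological tools}
We use three known results.

\begin{enumerate}
\item[(T1)] \cite{HL90} If a scheme $M$ is locally the zero locus of $a$ functions on a manifold of dimension $e+a$, and $Z\subset M$ is Zariski closed, then $\rH_i(M,M\setminus Z;\bZ)=0$ for $i<e-\dim Z$.

\item[(T2)] \cite[Chapter 6]{Sch03} Let $Y\to\Delta$ be a proper morphism to a smooth curve, and $\Gamma\subset Y$ a locally closed subset of dimension $\le e+1$. Let $\phi$ be the complex of vanishing cycles, over $s_0\in\Delta$, of the extension by zero $\bZ_\Gamma$. Its hypercohomology is the cone of the specialization map $\mathrm R\Gamma_c(\Gamma_{s_0})\to \mathrm R\Gamma_c(\Gamma_s)$. By perverse exactness of vanishing cycles, $\dim\operatorname{supp}\cH^t\phi\le e-t$. Hence, if $\dim \operatorname{supp}\phi\le e-a$, the hypercohomology vanishes in degrees $>2e-a$.

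\item[(T3)] \cite[Theorem D]{Kra19} Let $W$ be the interior of a connected compact surface with nonempty boundary, and $\cL\to W$ a fiber bundle with path-connected fibers. Let $\Conf_k(W,\cL)$ be the space of $k$-element subsets of $\cL$ with distinct images in $W$. The map $\Conf_{k-1}\to\Conf_k$ which adds a point near the boundary has vanishing relative homology in degrees $<k/3$, for every local system on $\Conf_k$ with abelian monodromy.
\end{enumerate}

\subsection*{Integral models}
Until the last subsection of the paper, $X$ and $G$ are as in Theorem~\ref{thm:main}. Since $F$ is a $C_1$-field, $X^\circ$ has an $F$-point, and we identify it with $G$, acting by left translations. As $G$ is affine, the $D_j$ are divisors. Put $D=\sum D_j$ and $\beta_j=\beta\cdot D_j\ge0$.

Write $G=U\rtimes A$, with $U$ unipotent and $A$ a torus. Put $V_0=\Lie A$, and decompose
$$
\Lie U=V_1\oplus\cdots\oplus V_w,\qquad [\Lie U,V_i]\subset V_{i+1}\oplus\cdots\oplus V_w,
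$$
into irreducible representations of $A$ over $F$. Let $P\subset B$ be a nonempty finite set containing the places of $\Sigma$ and of the singular fibers. We take it so large that these data spread out over $B^\circ=B\setminus P$, and that $D$ has reduced fibers over $B^\circ$.

Define a smooth $B$-scheme $\cY$ with irreducible fibers, as follows. At a place of $\Sigma$, repeatedly blow up along the jet and discard the old fiber, as in \cite[Section 2.3]{HT06}, until $\cY(\cO_x)$ is the set of formal sections with this jet. The fiber of $\cY$ is then $\bA^n$. At any other place, keep only those smooth points of $\pi$ which lie on the component met by $\alpha$. Thus
$$
M_m:=\Sect(\cX/B,\alpha+m\beta,\Sigma)
$$
is the space of sections of $\cY$ of this class. Let $M_m^\circ\subset M_m$ be the open set of sections which generically lie in $X^\circ$.

From now on, $D_j$ denotes the closure in $\cY$. If the jet at $b$ does not lie on the original $D_j$, then $D_j\cap\cY_b=\emptyset$. Sections in $M_m$ have fixed degrees
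$$
d_j=d_j(m)=\deg\sigma^*D_j=m\beta_j+\mathrm{const}.
$$

Let $\cA_0$ be the identity component of the N\'eron model of $A$, and $\cV^0_i$, for $i\ge1$, an $\cA_0$-stable vector bundle with generic fiber $V_i$. Fix $N\gg0$. Let $\cA$ be the congruence subgroup scheme of $\cA_0$ of level $NP$, and put $\cV_0=\Lie\cA$ and $\cV_i=\cV_i^0(-NP)$. The Campbell--Hausdorff formula defines smooth affine group schemes
$$
\cG_i=\exp(\cV_i\oplus\cdots\oplus\cV_w),\quad 1\le i\le w+1,\qquad \cG=\cG_1\rtimes\cA.
$$
The fibers of $\cG$ are connected, and they are unipotent over $P$. Put $\fg=\Lie\cG$.

The action of $G$ extends to an action of $\cG$ on $\cY$. Indeed, take a relatively very ample line bundle on $\cX$ which is $G$-linearized on $X$. For $N\gg0$, the group $\cG$ acts on its direct image, trivially to any given order along $P$. So it acts on $\cX$, trivially to this order along the fibers over $P$, and hence on $\cY$.

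Since $\rH^0(B,\cA)=1$, the moduli space $\Bun_\cA$ of $\cA$-torsors is a smooth commutative group scheme. Its identity component $\Bun_\cA^\circ$ has universal cover $\rH^1(B,\cV_0)$. The twists of $\cV_i^0$ by torsors in $\Bun^\circ_\cA$ lie in a bounded family independent of $N$. We may therefore assume that the twists of $\cV_i$ have no sections. Then the preimage $\fB\subset\Bun_\cG$ of $\Bun_\cA^\circ$ is a fine moduli space, and $\fB\to \Bun_\cA^\circ$ is a tower of affine space bundles.

\subsection*{Configuration models}

\begin{defi}
For $d\in\bZ_{\ge0}^r$, let $Q_d$ be the moduli space of pairs $q=(E,\sigma)$, where $E$ is a $\cG$-torsor on $B$ and $\sigma$ is a section of the twist $\cY_E$, generically in the open orbit, with $\deg\sigma^*D_j=d_j$.
\end{defi}

The section $\sigma$ trivializes $E$ generically, so $q$ has no automorphisms. By gluing, $q$ amounts to a collection of cosets
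$$
\cG(\cO_x)h_x,\qquad h_x\in G(F_x)\cap\cY(\cO_x),\quad x\in B,
$$
almost all trivial. These are the principal parts of \cite{Gra89,BHM01}; we call them {\em labels}. The {\em contact} of a label is the order of $D$ along $h_x$. Labels at distinct points vary independently.

The action gives an inclusion of vector bundles of rank $n$,
$$
\Lambda^0(q):=\ad E\ \subset\ \Lambda(q):=\sigma^*T_{\cY_E/B}.
$$
We identify their generic fibers with $\Lie G$ by means of {\em left-invariant} vector fields. Their completed stalks are then
$$
\Ad(h_x^{-1})\fg_x\ \subset\ \{\eta\mid h_x\eta\in h_x^*T_{\cY/B}\},
$$
and depend only on the label at $x$. The left-invariant frame, its dual, and the coefficients of $\Ad^{\pm1}$ have poles only along $D$ and over $P$. So there is an integer $c\ge1$ such that, for all $d$ and $q$,
\begin{equation}
\label{eqn:bound}
\fg(-Z)\subset\Lambda^0(q)\subset\Lambda(q)\subset\fg(Z),\qquad Z=c(\sigma^*D+P).
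\end{equation}
Let $\kappa_j$ be the order of $\det(\fg\to T_{\cY/B})$ along $D_j$.

\begin{lemm}
\label{lemm:smooth}
The space $Q_d$ is a smooth separated algebraic space of finite type, of dimension $N_d=\sum\kappa_jd_j+\mathrm{const}$. Its tangent space is $\rH^0(\Lambda/\Lambda^0)$, and the differential of $q\mapsto E$ is the connecting map to $\rH^1(\Lambda^0)$. For a finite subscheme $Z\subset B$, restriction defines a smooth morphism $Q_d\to[\cY(Z)/\cG(Z)]$.
\end{lemm}

\begin{proof}
The deformation complex of $q$ is $\mathrm R\Gamma(B,\Lambda/\Lambda^0)$, and relative to $Z$ it is $\mathrm R\Gamma(B,\Lambda(-Z)/\Lambda^0(-Z))$. These sheaves are torsion, of length $N_d$, so there are no obstructions. A label of bounded contact is determined by a jet of bounded order, by Hensel's lemma; this gives finite type. Finally, consider two families over a discrete valuation ring $R$ which agree over its generic point. The generic trivializations extend the isomorphism of torsors over all codimension one points of $B_R$. It extends to $B_R$ because $\cG$ is affine.
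\end{proof}

\subsection*{Stratifications}
The labels over $B^\circ$ which have contact one and meet $D_j$ form a smooth irreducible space of dimension $\kappa_j$. Fix a dense open affine subvariety $\cL_j$ of it. After enlarging $P$, we may assume that $\cL_j$ is dense in every fiber, and that $\cL_j\to B^\circ$ is a topological fiber bundle. We call its points {\em simple labels of type $j$}. For $k\le d$, let $Q_{d,k}\subset Q_d$ be the locally closed set of points with exactly $k_j$ simple labels of type $j$, for all $j$. Write $|k|=\sum k_j$.

\begin{lemm}
\label{lemm:codim}
There is a constant $\mu\ge1$ such that $Q_{d,k}$ has codimension at least $|d-k|/2\mu$. In particular, $Q_d$ is irreducible.
\end{lemm}

\begin{proof}
Let $\mu$ bound the multiplicities of the divisors $D\cap\cY_x$ at all points. Locally, $D$ is defined by a Weierstrass polynomial of degree $\le\mu$ in one fiber coordinate. Fix the other coordinates of a formal section of contact $\ge e$. The remaining one then agrees with one of the roots to order $e/\mu$. So contact $\ge e$ at a given point is a condition of codimension $\ge e/\mu$ on jets.

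Over $B^\circ$, a nontrivial label which is not simple also imposes codimension $\ge2$. Letting its position vary leaves codimension at least $\max(2,e/\mu)-1\ge e/2\mu$. By Lemma~\ref{lemm:smooth}, these codimensions add up in $Q_d$. Hence $Q_{d,d}$ is dense. It is irreducible, because the $\cL_j$ and the fibers of $\cY$ are.
\end{proof}

\section{Properties of configuration models}
\label{sect:conf}

The class of $E/\cG_1$ in $\Bun_\cA$ is a sum of contributions of the labels. Let
$$
\tilde Q_d\to Q_d
$$
be the pullback of the universal cover of the component of $\Bun_\cA$ to which $Q_d$ maps. Then $\rH_*(\tilde Q_d,\bZ)=\rH_*(Q_d,\bF)$, where $\bF$ is the corresponding local system on $\Bun_\cA$. It has abelian monodromy and is invariant under translations, up to isomorphism. In this section, all coefficients are in $\bF$.

Fix a place $b$ of $\Sigma$. Let $Q_d'$ be the analog of $Q_d$ in which the label at $b$ is trivial, i.e., $\cY$ is replaced by $\cG$ over $\cO_b$. Lemmas~\ref{lemm:smooth} and~\ref{lemm:codim} apply to it.

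\subsection*{Adding a point}
Let $z$ be a coordinate on a small disk $|z|<1$ around $b$. Trivialize $\cL_j$ over a sector around the positive real axis, and choose a ball in the fiber. For $q\in Q'_d$, let $\rho(q)$ be the minimum of $1$ and of the values of $|z|$ on $\sigma^*D$. This is a positive continuous function. Add to $q$ a label from the ball, at the point $z=\rho(q)\zeta$, where $\zeta$ runs over a small disk around $1/2$. With $\mathbf 1_j$ the $j$-th basis vector, this defines an open embedding
$$
\mathrm{st}_j:Q'_{d-\mathbf 1_j}\times(\text{ball})\hookrightarrow Q'_d .
$$
As in \cite{Seg79,BHMM94}, we study it by Poincar\'e duality.

\begin{prop}
\label{prop:add}
The relative homology of $\mathrm{st}_j$ vanishes in degrees $<d_j/3\mu$.
\end{prop}

\begin{proof}
Let $W$ be the complement of a finite set in $B^\circ$. Let $Z_k(W)\subset\Conf_k(W,\cL_j)$ be the complement of the image of the analogous embedding, in which $\rho$ may be replaced by its minimum with a constant. We claim that
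\begin{equation}
\label{eqn:Z}
\rH^t_c(Z_k(W))=0\quad\text{for } t>2\kappa_jk-k/3.
\end{equation}
If $\cL_j\to W$ has connected fibers, this is the Poincar\'e dual of (T3).

In general, let $W'\to W$ be the connected finite covering formed by the components of the fibers. Then \eqref{eqn:Z} holds for the analogous set $Z_k(W')\subset\Conf_k(W',\cL_j)$, which contains $Z_k(W)$ as an open subset. Stratify the complement by the number $a\ge2$ of points which share their image in $W$ with another point. These points move in a space of dimension $\le\kappa_ja-a/2$. When they are fixed, the others form a set $Z_{k-a}(W'')$, for a smaller $W''\subset W$. By induction on $k$, the complement has no compactly supported cohomology in degrees $>2\kappa_jk-k/3-4/3$. The long exact sequence gives \eqref{eqn:Z}.

Now let $Z\subset Q'_d$ be the complement of the image of $\mathrm{st}_j$. On $Z\cap Q'_{d,k}$, forget the simple labels of type $j$. The fibers of this map are sets $Z_{k_j}(W)$. By \eqref{eqn:Z}, Lemma~\ref{lemm:codim}, and the Leray spectral sequence, $\rH_c^t(Z\cap Q'_{d,k})=0$ for
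$$
t>2\dim Q'_d-|d-k|/\mu-k_j/3.
$$
So $\rH_c^t(Z)=0$ for $t>2\dim Q'_d-d_j/3\mu$, and we apply Poincar\'e duality.
\end{proof}

\subsection*{Independence of jets}

\begin{prop}
\label{prop:Q}
Assume that $D_j\cap\cY_b=\emptyset$ whenever $\beta_j=0$, and that $d(m)\ge0$. Then, for $i\le\varepsilon m$,
$$
\rH_i(\tilde Q_{d(m)},\bZ)\simeq\rH_i(\tilde Q_{d(m+1)},\bZ).
$$
\end{prop}

\begin{proof}
Proposition~\ref{prop:add} gives the corresponding statement for $Q'$. It remains to show that $\rH_i(Q_d)\simeq \rH_i(Q'_d)$, for $d=d(m)$ and $i\le\varepsilon m$.

Put $a=\lfloor m/2\rfloor$. Let $\hat Q_d\to Q_d$ be the space of trivializations of $E$ over the divisor $ab$. It is a torsor under a unipotent group, hence a homotopy equivalence. By Lemma~\ref{lemm:smooth}, evaluation is a submersion
$$
\mathrm{ev}:\hat Q_d\to J=\cY(ab)
$$
to an affine space. Let $J'\subset J$ be the set of jets of contact $<a$. Its complement has codimension $\ge a/\mu$. So we may replace $\hat Q_d$ by $\mathrm{ev}^{-1}(J')$, and $J'$ is $\varepsilon m$-connected.

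Let $y\in J'$ have contact $e_j$ with $D_j$. The fiber over $y$ is the product of $Q'_{d-e}$ and of a contractible manifold, namely the quotient of the formal sections with jet $y$ by the congruence subgroup of level $a$. By Poincar\'e duality, the groups $\rH_i(\mathrm{ev}^{-1}(y))$ are the stalks of a cohomology sheaf $\cH_i$ of $\mathrm{R\,ev}_!\bF$. This sheaf is locally constant on the strata of an algebraic stratification.

We compute its specialization map from $y$ to a general nearby point $y'$. Extend the jets near $y$ to sections over a disk, by polynomials in local coordinates. A compact subset of $Q'_{d-e}$ has no labels in some smaller disk. Gluing in these sections moves it to the nearby fibers. For general $y'$, this adds $e_j$ labels of contact one and type $j$, close to $b$ but distinct from it. On homology, it is therefore a composition of maps $\mathrm{st}_j$. By assumption, $e_j\ne0$ implies $\beta_j>0$, and then $d_j-e_j\ge m/2-O(1)$. By Proposition~\ref{prop:add}, the specialization map is an isomorphism for $i\le\varepsilon m$.

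If $y''$ is any point near $y$, specializing further to a general point shows that $(\cH_i)_y\to(\cH_i)_{y''}$ is an isomorphism too. Thus $\cH_i$ is constant on $J'$, with stalk $\rH_i(Q'_d)$. The Leray spectral sequence with compact supports completes the proof.
\end{proof}

\section{Comparison of spaces of sections and configuration models}
\label{sect:comp}

In this section, $d=d(m)$, and we assume that $M_m^\circ\neq\emptyset$. Then $Q_d$ maps to $\fB$. No condition is imposed on $\Sigma$.

\subsection*{Abel--Jacobi maps}
Put $Q^0=\tilde Q_d$. For $1\le i\le w+1$, let $Q^i\subset Q_d$ be the locus where $E/\cG_i$ is trivial. The class of $E/\cG_{i+1}$ defines maps
$$
f_i:Q^i\to\rH^1(B,\cV_i),\qquad f_i^{-1}(0)=Q^{i+1},\qquad 0\le i\le w.
$$
For $i=0$, the target is the universal cover of $\Bun_\cA^\circ$. The last term $Q^{w+1}$ is the space of sections of $\cY$ which generically lie in $X^\circ$ and have degrees $d$. It contains $M^\circ_m$ as an open and closed subset. Its expected dimension is
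$$
n_m=N_d-\dim\fB=\chi(\sigma^*T_{\cY/B}).
$$

Consider the character $\nu_i=\det(\Ad|_{V_i})$ of $A$, as a unit on $X^\circ$. Let $J_i$ be the set of $j$ such that $\nu_i$ has a pole along $D_j$. When studying $f_i$, we will not move the positions of the labels of these types. Accordingly, take the subsheaf of $\Lambda(q)$ of sections tangent to $D$ at all simple labels of type in $J_i$, and let
$$
\Lambda^{(i)}(q)\subset\Lie(G/G_{i+1})
$$
be its image. Here $G_{i+1}$ is the generic fiber of $\cG_{i+1}$.

For $i\ge1$, the space $V_i$ is one-dimensional over the field $F_i=\mathrm{End}_A(V_i)$. The torus acts through a homomorphism $\chi_i$ to the multiplicative group of $F_i$, and $\nu_i$ is the norm of $\chi_i$.

\subsection*{Unobstructedness}

\begin{prop}
\label{prop:generic}
For general $q\in Q_d$:
\begin{enumerate}
\item[(a)] $\Lambda(q)$ is $(m-O(1))$-free;
\item[(b)] every homomorphism from $\Lambda^{(i)}(q)$ to a line bundle of degree $\le m/8n$ vanishes on $V_i$.
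\end{enumerate}
\end{prop}

\begin{proof}
(a) We smooth a comb, as in \cite[II.7, IV.6]{Kol96} and \cite{GHS}. Very free curves of class $\beta$ in the fibers cover a dense open subset of $\cX$. Fix a section $\sigma_0$ of $\pi$ which meets this subset, generically lies in $X^\circ$, and has $\rH^1(\sigma_0^*T_{\cX/B})=0$. Attach $m$ such curves in distinct fibers, and mark a general point on each. The pullback of $T_{\cX/B}$ to the comb, twisted down by the marked points, has no $\rH^1$. So the comb deforms to a section $\sigma$ with $\rH^1(\sigma^*T_{\cX/B}(-Z))=0$, for some $Z$ of degree $m$. Then $\sigma^*T_{\cX/B}$ is $(m-g(B))$-free.

A general deformation of $\sigma$ meets the boundary transversally and only over $B^\circ$. It has $d_j+O(1)$ labels of type $j$. Adding or deleting one such label changes the bundle by a bounded amount, by \eqref{eqn:bound}. So does replacing its lattices over $P$ by those of labels of contact zero. We obtain one point of $Q_d$ satisfying (a), and $Q_d$ is irreducible.

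(b) If $\nu_i=1$, then $\Lambda^{(i)}$ is a quotient of $\Lambda$, and we apply (a). Otherwise $\nu_i$ is nonconstant on a general very free curve of class $\beta$. So it vanishes along some $D_j$ with $\beta_j>0$. Note that $j\notin J_i$.

We may assume that the line bundle $\cM$ has degree $\lfloor m/8n\rfloor$. A homomorphism violating (b) is determined by the induced map $\xi:\ad E\to\cM$, which generically vanishes on $\Lie G_{i+1}$ but not on $V_i$. For fixed $E\in\fB$, the pairs $(\cM,\xi)$ depend on at most $m/8+O(1)$ parameters.

Fix $E,\cM,\xi$. Through the action, $\xi$ defines a rational relative $1$-form on $\cY_E$, with values in $\cM$. We claim that it has a pole along $D_j$. The linear forms on $\Lie G$ whose $1$-form is regular along $D_j$ form a submodule for the coadjoint action, because $G$ preserves $D_j$. For $v\in V_i$, the form $y\mapsto\xi([y,v])$ vanishes on $\Lie U$, and equals $\xi(d\chi_i(y)v)$ on $\Lie A$. The trace form of $F_i/F$ is nondegenerate, so for a suitable $v$ this is $\mathrm{Tr}\,d\chi_i=d\nu_i$. The corresponding $1$-form $d\nu_i/\nu_i$ has a pole along $D_j$. This proves the claim.

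Let $Z_\xi\subsetneq D_j$ be the zero locus of the leading polar coefficient. If $\xi$ extends to $\Lambda^{(i)}(q)$, then $\sigma$ passes through $Z_\xi$ at each of its simple labels of type $j$. Consider the open set of sections of $\cY_E$ which lie in $Q_{d,d}$ and for which $\Lambda$ is $m/2$-free. On it, any $\lfloor m/4\rfloor$ of the points of intersection with $D_j$ locally define a submersion to a power of $D_j$. So the condition has codimension $\ge \lfloor m/4\rfloor$. This exceeds the number of parameters of $(\cM,\xi)$.
\end{proof}

\subsection*{Good points}
Put $u=\lfloor m/100cn\rfloor$. Fix $k\le d$ with $|d-k|\le u$, and a point $q_0\in Q_{d-k}$ without simple labels. Choose projective compactifications $\bar\cL_j\to B$ of the $\cL_j$, and put
$$
\bar L=\prod_j\bar\cL_j^{\,k_j}.
$$
We write its points as $l=(l_a)$, where $l_a$ lies over $x_a\in B$. Let $L\subset\bar L$ be the open set where the $l_a$ are simple, and the $x_a$ are distinct and avoid the contact divisor $Z_0$ of $q_0$. Each $l\in L$ gives a point $q_0+l\in Q_{d,k}$.

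Let $I$ be a set of indices which omits at most $2u$ of them, and put
$$
Z_I(l)=c\Bigl(P+Z_0+\sum_{a\notin I}x_a\Bigr),\qquad \deg Z_I(l)\le 3cu+O(1)\le m/30n.
$$
For simple labels $l_I=(l_a)_{a\in I}$ at distinct points, define $\Lambda^0(l_I)$, $\Lambda(l_I)$, and $\Lambda^{(i)}(l_I)$ as before, with the lattice $\fg_x$ at all other points. By \eqref{eqn:bound},
\begin{equation}
\label{eqn:lip}
\Lambda^0(l_I)(-Z_I)\subset\Lambda^0(q_0+l),\qquad \Lambda(l_I)(-Z_I)\subset\Lambda(q_0+l),\qquad l\in L.
\end{equation}

A general $l_I$ is part of a general point of $Q_d$, and their bundles differ by at most a divisor of degree $m/30n$. By Proposition~\ref{prop:generic}, $\Lambda(l_I)$ is $2m/3$-free. Moreover, every map from $\Lambda^{(i)}(l_I)$ to a line bundle of degree $\le m/12n$ vanishes on $V_i$. Let $\cW_i(l_I)\subset\Lambda^{(i)}(l_I)$ be the part of the Harder--Narasimhan filtration with slopes $>m/15n$. The quotient embeds in a sum of line bundles of degree $\le m/12n$. Hence
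\begin{equation}
\label{eqn:W}
V_i\subset\cW_i(l_I)\otimes F,\qquad \rH^1\bigl(B,\cW_i(l_I)(-Z_I)\bigr)=0.
\end{equation}
Fix a dense open set $O_I$ of tuples $l_I$ on which all this holds, and over which these sheaves and the quotients between them form flat families.

We call $l\in\bar L$ {\em good} if, for some $I$ as above, $l_I\in O_I$ and no $x_a$ with $a\in I$ lies on $Z_I(l)$. This is an open condition.

\begin{lemm}
\label{lemm:good}
The points of $\bar L$ which are not good form a subset of codimension $>u$. Moreover, $\Lambda(q)$ is $m/2$-free outside a closed subset of $Q_d$ of codimension $\ge\varepsilon m$.
\end{lemm}

\begin{proof}
Let $Y\subset\bar L$ be a subvariety of codimension $\le u$. Adjoin the coordinates $l_a$ to its function field one at a time. For all but at most $u$ indices, the transcendence degree grows by the full dimension of the factor. So $Y$ dominates the product of these factors, and the corresponding $x_a$ are generically distinct and avoid $P+Z_0$. Each of the other positions coincides with at most one of them. After discarding at most $u$ further indices, we see that a general point of $Y$ is good.

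If $l\in L$ is good, then $\Lambda(q_0+l)$ is $m/2$-free, by \eqref{eqn:lip}. The strata with $|d-k|>u$ have codimension $\ge u/2\mu$, by Lemma~\ref{lemm:codim}.
\end{proof}

\subsection*{The main result}

\begin{theo}
\label{theo:comp}
Let $\Omega\subset\tilde Q_d$ be open and closed. Then, for $p\le\varepsilon m$,
$$
\rH_p(\Omega\cap Q^{w+1},\bZ)\simeq\rH_p(\Omega,\bZ).
$$
\end{theo}

\begin{proof}
\

\noindent
{\em Step 1.}
Fix $i$, and put $S=\rH^1(B,\cV_i)$. Let $\cK$ be the cone of the Gysin map $\bZ_{\{0\}}[-2\dim S]\to\bZ_S$, so that $\mathrm R\Gamma_c(S,\cK)=0$. We will prove that
\begin{equation}
\label{eqn:vanish}
\rH_c^t(Q^i,f_i^*\cK)=0\quad\text{for } t\ge 2N_d-\varepsilon m.
\end{equation}
Granting this for all $i$, the Gysin maps give
$$
\rH_c^{2n_m-p}(\Omega\cap Q^{w+1})\simeq\rH_c^{2N_d-p}(\Omega)\simeq\rH_p(\Omega),\qquad p\le\varepsilon m.
$$
The space $Q^{w+1}$ is locally defined by $\dim\fB$ equations in $Q_d$. It is smooth of dimension $n_m$ wherever $\rH^1(\Lambda)=0$. By Lemma~\ref{lemm:good}, this holds outside a closed subset of dimension $\le n_m-\varepsilon m$. Removing this subset changes neither $\rH_c^{2n_m-p}$ nor, by (T1), $\rH_p$, for $p\le\varepsilon m$. The theorem then follows from Poincar\'e duality.

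\medskip
\noindent
{\em Step 2.}
It suffices to prove \eqref{eqn:vanish} over each stratum $Q_{d,k}$. For $|d-k|>u$ it holds by dimension, so assume $|d-k|\le u$. We may order the simple labels of each type. This is a finite Galois covering, and passing to derived coinvariants does not raise cohomological degrees. By the Leray spectral sequence, we may also fix the remaining labels $q_0$. So we must prove vanishing over $L$ in degrees $\ge 2\dim L-\varepsilon m$.

Project $\bar L$ to the positions $y$ of the labels of type in $J_i$. All fibers $\bar L_y$ have the same dimension $e$. By Lemma~\ref{lemm:good}, for $y$ outside a set of codimension $\ge u/2$, the points which are not good have codimension $\ge u/2$ in $\bar L_y$. Using the Leray spectral sequence again, it suffices to prove vanishing over $L_y$, for such $y$, in degrees $>2e-u/2+O(1)$.

\medskip
\noindent
{\em Step 3.}
Let $K$ be the direct image with compact supports, under $f_i$, of the constant sheaf on the part of $Q^i$ over $L_y$. The cohomology in question is that of $\mathrm R\Gamma_c(S,K\otimes\cK)$. Constant cohomology sheaves of $K$ do not contribute to it. So it suffices to show that $\cH^tK$ is locally constant for $t>2e-u/2+1$.

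This can be tested on smooth algebraic curves $\Delta$ mapping to $S$, or to $\Bun_\cA^\circ$ if $i=0$. Let $E_s$, $s\in\Delta$, be the corresponding torsors under $\cG/\cG_{i+1}$, and form the fiber product
$$
\Gamma=\{(s,l)\in\Delta\times L_y\mid E(q_0+l)/\cG_{i+1}\cong E_s\}\subset\Delta\times\bar L_y.
$$
By (T2), it remains to prove that the vanishing cycles of $\bZ_\Gamma$ vanish at every point $(s_0,\bar l)$ with $\bar l$ good. Fix such a point and a corresponding set $I$, and work in a small neighborhood. Choose $b'\in B^\circ$ away from $Z_0$ and from all positions of $\bar l$.

\medskip
\noindent
{\em Step 4.}
Suppose that $i\ge1$. On $\Gamma$ the $\cA$-torsor is trivial, so there is a unique $t\in A(F)$ which represents the images in $A$ of all labels. Put
$$
\tau=\Ad(t^{-1})|_{V_i}=\chi_i(t)^{-1}.
$$
We claim that $\tau$ is bounded on a fixed disk around $b'$, uniformly on $\Gamma$ near $(s_0,\bar l)$.

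View $\chi_i(t)$ as a function on the connected curve with function field $F_i$. Its divisor has bounded size and stays away from the fiber over $b'$. Hence $\chi_i(t)=\lambda t_0$, where $\lambda\in\bC^\times$ and $t_0^{\pm1}$ are uniformly bounded near this fiber. Taking norms, it suffices to bound $|\nu_i(t)(b')|$ from below.

We have fixed $q_0$ and the positions of the labels of type in $J_i$. So the poles of $\nu_i(t)$ are fixed, and $\nu_i(t)$ lies in a fixed finite-dimensional space of functions. Its order and leading coefficient at a point of $P$ are determined by $q_0$. Therefore its norm in this space is bounded below. Its zeros stay away from $b'$, so its value at $b'$ is comparable to this norm. This proves the claim.

For $i=0$, put $\tau=1$.

\medskip
\noindent
{\em Step 5.}
Let $s$ also denote a local coordinate on $\Delta$. Represent $\partial_sE_s\in\rH^1(B,\cV_i)$ by a principal part $\zeta(s)$ at $b'$, holomorphic in $s$. On $\Gamma$, the adjoint bundle of $E_s$ is the image of $\Lambda^0(q_0+l)$ in $\Lie(G/G_{i+1})$. Under this identification, $\zeta(s)$ becomes $\tau\zeta(s)$. This involves only a finite jet of $\tau$ at $b'$. Let $T$ be the vector space of such jets of endomorphisms of $\cV_i$, and let
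$$
\Gamma'\subset\Delta\times\bar L_y\times T
$$
be the graph of $\tau$ over $\Gamma$. By Step 4, its closure is proper over our neighborhood. Vanishing cycles commute with proper direct images, so we may replace $\Gamma$ by $\Gamma'$.

Regard $\tau\in T$ as an independent variable. By \eqref{eqn:W}, there is a section $\eta$ of $\cW_i(l_I)(-Z_I(l))$, regular outside $b'$, with principal part $\tau\zeta(s)$ at $b'$, and holomorphic in $(s,l,\tau)$. For $a\in I$, take its class at $x_a$ modulo the image of $\Lambda^0(l_I)$. By the definition of $\Lambda^{(i)}$, this class lifts holomorphically to a vector
$$
\eta_a\in(\Lambda/\Lambda^0)_{x_a}=T_{l_a}\cL_j,
$$
which does not move $x_a$ if $j\in J_i$. Let $\eta^A$ be the image of $\eta$ in $\Lie A$. Consider the holomorphic vector field
$$
v=\partial_s-\sum_{a\in I}\eta_a+\bigl(\ad(\eta^A)\tau\bigr)\,\partial_\tau .
$$
The last term is zero for $i=0$; for $i\ge1$, the section $\eta^A$ is regular at $b'$. The flow of $v$ does not move the labels outside $I$, so it preserves $\Delta\times L_y\times T$.

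The field $v$ is tangent to $\Gamma'$. Indeed, by \eqref{eqn:lip}, $\eta$ is a rational section of the adjoint bundle whose only principal parts are those at the $x_a$, $a\in I$, and $\tau\zeta(s)$. Their classes in $\rH^1$ add up to zero. By Lemma~\ref{lemm:smooth}, moving the labels by $-\eta_a$ thus moves the torsor by $\partial_sE_s$. For $i\geq1$, it moves $t$ by $-t\eta^A$, and hence $\tau$ by $\ad(\eta^A)\tau$. This computation holds over the structure sheaf of the fiber product $\Gamma$, so the flow preserves $\Gamma'$.

Since $ds(v)=1$, the pair $(\Delta\times\bar L_y\times T,\Gamma')$ is locally a product over $\Delta$. Its vanishing cycles are therefore zero.
\end{proof}

\section{Homological stability}
\label{sect:stab}

\subsection*{Solvable groups}

\begin{theo}
\label{theo:open}
Assume that some jet in $\Sigma$ lies on none of the boundary divisors with $\beta_j=0$. Then, for $i\le\varepsilon m$,
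$$
\rH_i(M_m^\circ,\bZ)\simeq\rH_i(M_{m+1}^\circ,\bZ).
$$
\end{theo}

\begin{proof}
If $M_m^\circ$ is empty for all large $m$, there is nothing to prove. Suppose that it is nonempty for one sufficiently large $m$. Its dimension is at least $n_m$, so it contains an $m/2$-free section, by Lemma~\ref{lemm:good}. A general deformation of this section meets a very free curve of class $\beta$ over $B^\circ$. Smoothing the union in $\cY$ shows that $M_{m+1}^\circ\ne\emptyset$. So Section~\ref{sect:comp} applies to all large $m$.

The twists $\cX_E$ form a smooth proper family over $\fB$. Its monodromy is an action of $\Pi=\pi_1(\fB)=\pi_1(\Bun^\circ_\cA)$ on $\rH_2(\cX,\bZ)$. This action fixes $\beta$, because a fiber of $\cX_E\to B$ is identified with that of $\cX$ up to a connected group. The class of $\sigma$ defines a locally constant $\Pi$-equivariant map
$$
\tilde Q_{d(m)}\to\rH_2(\cX,\bZ).
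$$
Let $\Omega_m$ be the preimage of $\alpha+m\beta$. Then $\Omega_m\cap Q^{w+1}=M_m^\circ$.

Since $Q_{d(m)}$ is connected, $\tilde Q_{d(m)}$ is a disjoint union of copies of $\Omega_m$, indexed by the orbit $\Pi\alpha+m\beta$. The size $o$ of this orbit does not depend on $m$. It is finite, by Theorem~\ref{theo:comp} for $p=0$. Theorem~\ref{theo:comp} and Proposition~\ref{prop:Q} now give
\begin{align*}
\rH_i(M_m^\circ,\bZ)^{\oplus o}&\simeq\rH_i(\tilde Q_{d(m)},\bZ)\\
&\simeq\rH_i(\tilde Q_{d(m+1)},\bZ)\simeq\rH_i(M_{m+1}^\circ,\bZ)^{\oplus o}.
\end{align*}
These groups are finitely generated, so we may cancel $o$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis on $\Sigma$ implies $M_m=M_m^\circ$. Apply Theorem~\ref{theo:open}, and choose the constant term of $\ell$ so that $\ell(m)<0$ for the finitely many excluded $m$.
\end{proof}

\subsection*{Homogeneous and toric varieties}

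\begin{proof}[Proof of Theorem~\ref{thm:special}]
By deformation theory, $M_m$ is locally defined by $h^1$ equations in a manifold of dimension $h^0$, where $h^0-h^1=n_m$. In view of (T1) and Theorem~\ref{theo:open}, it suffices to check the hypothesis of that theorem and to prove
\begin{equation}
\label{eqn:small}
\dim(M_m\setminus M_m^\circ)\le n_m-\varepsilon m.
\end{equation}

Let $X$ be homogeneous under a semisimple group $H$. It has an $F$-point \cite{GHS}. Let $G$ be the unipotent radical of a parabolic subgroup opposite to its stabilizer. Each boundary divisor of $X$ moves under $H$, so it meets very free curves positively. Thus all $\beta_j$ are positive, and Theorem~\ref{theo:open} applies.

As $H(F)$ is Zariski dense, finitely many translates $hX^\circ$ cover $X$. The corresponding open sets $M_{m,h}^\circ$ cover $M_m$. Apply Lemma~\ref{lemm:good} to $hGh^{-1}$. Outside a subset of dimension $\le n_m-\varepsilon m$, the sections in $M^\circ_{m,h}$ are $m/2$-free. There, $M_m$ is smooth of dimension $n_m$, and evaluation at $\lfloor m/2\rfloor$ points is a submersion. So the sections contained in $D$ have codimension $\ge\lfloor m/2\rfloor$. This proves \eqref{eqn:small}.

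Let $X$ be toric. A section in $M_m\setminus M_m^\circ$ generically lies in one of finitely many smaller orbits $O$, and this orbit is defined over $F$. By the hypothesis on $\Sigma$, every $D_j\supset O$ has $\beta_j>0$. The closure $\bar O$ is smooth, and
$$
-K_{\bar O}=\Bigl(-K_X-\sum_{D_j\supset O}D_j\Bigr)\Big|_{\bar O}.
$$
Fix a smooth projective model of $\bar O$. Heights depend on the model only up to $O(1)$. So the relative tangent bundle of this model has degree $\le n_m-m+O(1)$ on our section. It is generically generated by finitely many fixed rational vector fields coming from the torus, whose poles lie in fixed fibers. Hence its $h^1$ is bounded, and its $h^0$ is at most $n_m-m+O(1)$. This proves \eqref{eqn:small}.
\end{proof}

\subsection*{Counterexamples}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
We identify sections with maps $\bP^1\to X_0$.

Let $X_0$ be the blowup of $\bP^2$ in a point, with exceptional curve $E$. Let $\beta$ be the class of a general line, and $\alpha$ the class of a double cover of a fiber of the ruling. A map of class $\alpha+m\beta$ is given, up to $(\bC^\times)^2$, by binary forms
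$$
x_1,\ x_2,\ x_3,\ x_E\quad\text{of degrees}\quad m,\ m,\ m+2,\ 2.
$$
Neither the pair $(x_1,x_2)$ nor the pair $(x_3,x_E)$ may have a common zero. We require that $b=[1:0]$ maps to the point $x_2=x_E=0$ of $E$. The normalization $x_1(b)=x_3(b)=1$ removes the torus. So $M_m=R_m\times R'_m$, where $R_m\ne\emptyset$ parametrizes $(x_1,x_2)$ and $R'_m$ parametrizes
$$
x_E=t_1(y_1t_0-y_0t_1),\qquad x_3=t_0^{m+2}+t_1\,g(t_0,t_1),
$$
subject to $x_3(y_0,y_1)\ne0$. Put $y_2=g(y_0,y_1)$. This exhibits $R'_m$ as an affine space bundle over
$$
\bC^3\setminus\{y_0^{m+2}+y_1y_2=0\}.
$$
The link of this surface singularity is a lens space with fundamental group $\bZ/(m+2)$. By Alexander duality, $\rH_2(R'_m,\bZ)=\bZ/(m+2)$. This is a direct summand of the finitely generated group $\rH_2(M_m,\bZ)$, which therefore does not stabilize.

The second example is a geometric analog of the accumulating thin sets of Le Rudulier \cite{LeR19}. The variety $X_0=\Hilb^2(\bP^3)$ is doubly covered by the blowup of $\bP^3\times\bP^3$ along the diagonal. The class $-K_{X_0}$ pulls back to the ample class $4(H_1+H_2)-\tilde E$, where $\tilde E$ is the exceptional divisor. So $X_0$ is Fano. Let $E\subset X_0$ be the divisor of nonreduced subschemes. Let $\alpha$ be the class of a constant map, and $\beta$ the image of a general rational curve of bidegree $(1,1)$. It is very free, and $\beta\cdot E=0$.

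A map in $M_m$ is not contained in $E$, so it avoids $E$. Once a preimage of one point of $\Sigma$ is chosen, it lifts uniquely to the complement of the diagonal in $\bP^3\times\bP^3$. The bidegree $(m_1,m_2)$ of the lift is locally constant on $M_m$, and $m_1+m_2=2m$. Conversely, let $m_1$ and $m_2$ exceed the total length of $\Sigma$. A general map of this bidegree, with jets lifting $\Sigma$, avoids the diagonal, which has codimension $3$. Its class is $m\beta$, as $\rH_2(X_0,\bZ)\simeq\bZ^2$. Thus $M_m$ has at least $2m-O(1)$ connected components.
\end{proof}

\end{document}
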